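\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\bG{\mathbb G}\def\bA{\mathbf A}
\def\O{\mathcal O}\def\E{\mathcal E}\def\F{\mathcal F}\def\G{\mathcal G}
\def\K{\mathcal K}\def\L{\mathcal L}\def\M{\mathcal M}\def\N{\mathcal N}
\def\Q{\mathcal Q}\def\T{\mathcal T}\def\V{\mathcal V}
\def\Cox{\operatorname{Cox}}\def\Eff{\operatorname{Eff}}
\def\Pic{\operatorname{Pic}}\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\def\ord{\operatorname{ord}}\def\GL{\operatorname{GL}}
\def\eps{\varepsilon}\def\Yvb{Y^{\rm vb}}\def\Ygs{Y^{\rm gs}}

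\begin{document}

\title[Cox Rings and Rational Normal Curves]{Cox Rings and Rational Normal
Curves in Products of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We blow up any number of points on a rational normal curve in
$\PP^{n_1}\times\dots\times\PP^{n_s}$, where $n_1\le\dots\le n_s$. If
$n_s-n_1\le1$, we show that the Cox ring is generated by the exceptional
divisors and explicit Hankel determinants. The case $s=1$ is a theorem of
Castravet and Tevelev. This gives determinantal generators for the invariants
of a family of extended Nagata actions. We also find all products for which
every such blow-up has a finitely generated Cox ring: the condition is
$\sum_j\max(n_j-n_1-1,0)\le1$.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's 14th problem asks whether the invariants of a linear action of an
algebraic group form a finitely generated algebra. We work over $\CC$. The
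answer is negative for $\bG_a^3$ (Mukai \cite{M1}) and even for $\bG_a^2$
(Tevelev \cite{Te}). In the positive direction, Castravet and Tevelev
\cite{CT} found generators for the Nagata actions defined by Vandermonde
matrices. We consider the corresponding extended Nagata actions
(cf.~\cite{M2}).

Fix distinct numbers $a_1,\dots,a_r$ and integers $1\le g_j\le r-2$,
$j=1,\dots,s$. Let $G\cong\bG_a^{g_1+\dots+g_s}$ be the group of tuples of
polynomials $(h_1,\dots,h_s)$ with $\deg h_j<g_j$. It acts on
$S=\CC[x_i,y_{ij}:1\le i\le r,\ 1\le j\le s]$ by
$$x_i\mapsto x_i,\qquad y_{ij}\mapsto y_{ij}+h_j(a_i)x_i.$$

\begin{thm}\label{Inv}
Suppose that any two of the $g_j$ differ by at most $1$. Then $S^G$ is
generated by $x_1,\dots,x_r$ and the determinants with rows
\begin{equation}\label{rows}
(a_i^\alpha x_i)_{i\in J}\quad(0\le\alpha<p),\qquad
(a_i^{m_\beta}y_{ij_\beta})_{i\in J}\quad(1\le\beta\le k),
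\end{equation}
where $k\ge1$, $J\subset\{1,\dots,r\}$, $|J|=p+k$, and the
$(j_\beta,m_\beta)$ are distinct pairs with $0\le m_\beta\le p-g_{j_\beta}$.
\end{thm}

The geometric form of this statement concerns the Cox ring
$\Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(X,D)$ of the following variety. Let
$1\le n_1\le\dots\le n_s$ and $n=\sum n_j\ge2$. Let $z_{j,0},\dots,z_{j,n_j}$
be coordinates on $\PP^{n_j}$. The {\em rational normal curve}
$C\subset\prod\PP^{n_j}$ is given by $z_{j,m}=t^m$. Let $p_i\in C$ be the
point $t=a_i$, and put
$$X=\operatorname{Bl}_{p_1,\dots,p_r}(\PP^{n_1}\times\dots\times\PP^{n_s}).$$
We write $H_j$ for the hyperplane classes and $E_i$ for the exceptional
divisors. Put $f_I=\prod_{i\in I}(t-a_i)$. For $h=\sum h_mt^m$ of degree at
most $n_j$, put $z_j(h)=\sum h_mz_{j,m}$.

\begin{thm}\label{Gen}
Suppose that $n_s-n_1\le1$. For any $r$ and any distinct points $p_i\in C$,
the ring $\Cox(X)$ is generated by the sections of $E_1,\dots,E_r$ and the
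determinants
\begin{equation}\label{block}
\det\big(z_{j_\beta}(t^{\alpha+m_\beta}f_I)\big)_{0\le\alpha<k,\ 1\le\beta\le k},
\end{equation}
viewed as sections of
$$H_{j_1}+\dots+H_{j_k}-k\sum_{i\in I}E_i-(k-1)\sum_{i\notin I}E_i.$$
Here $k\ge1$, $I\subset\{1,\dots,r\}$, and the $(j_\beta,m_\beta)$ are
distinct pairs with $0\le m_\beta\le n_{j_\beta}+1-k-|I|$.
\end{thm}

For $s=1$ this is the main theorem of \cite{CT}, see Remark~\ref{sone}. The
theorem also covers $m+3$ general points of $\PP^m\times(\PP^{m+1})^{s-1}$,
because they lie on a rational normal curve.

It is natural to ask whether finite generation holds with no condition on the
$n_j$. It does not, and the exact range is as follows. Let $\Eff(X)$ be the
semigroup of effective classes in $\Pic(X)$.

\begin{thm}\label{Class}
For fixed $n_1\le\dots\le n_s$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is log Fano for every finite set of points of $C$.
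\item[(b)] $\Cox(X)$ is finitely generated for every finite set of points
of $C$.
\item[(c)] $\Eff(X)$ is finitely generated for some set of at least $n_s+6$
points of $C$.
\item[(d)] $\sum_j\max(n_j-n_1-1,0)\le1$.
\end{itemize}
\end{thm}

Condition (d) allows one family beyond Theorem~\ref{Gen}, namely
$n_s=n_1+2>n_{s-1}$. There the determinants \eqref{block} need not generate
(Remark~\ref{twofour}), and we obtain finite generation without a list of
generators. We do not claim that the bound $n_s+6$ is optimal.

For $s=1$, later work found the relations when $r=n+3$ (Sturmfels--Xu
\cite{SX}) and the dimensions of the linear systems \cite{LPS}. For products,
the literature known to us treats general points: see \cite{M2,CT,LP} for
equal factors and \cite{GPP,BMP,PP} for unequal ones. Closest to this paper is
the work of Postinghel and Prendergast-Smith \cite{PP}. They use the curve $C$
and the determinants \eqref{block} with $I=\emptyset$ to study the blow-up of
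$\PP^m\times\PP^{m+1}$ at $m+3$ points, and prove that it is log Fano for
$m\le2$. The case $r=0$ of Proposition~\ref{Main} below describes symbolic
powers of the ideal of a balanced scroll, and is due to Conca \cite{Co} and
Nam \cite{Na}. Manon \cite{Ma} proved a related generation theorem for
conformal blocks.

Several tools are borrowed. The use of polar forms follows Feigin and
Stoyanovsky \cite{FS}. For $s=1$, the polynomial of Lemma~\ref{antican}
appears in \cite{CMSV}; see \cite{AM} for related log Fano boundaries.
Lemma~\ref{surface} is a variant of an example in \cite{GHK}. Bundles with
sections or parabolic structure were related to blow-ups of projective space
by Thaddeus \cite{Th} and Mukai \cite{M3}, and we encode them by Kronecker
modules as in \cite{AK}.

After preliminaries in Section~\ref{hankel}, the theorems are proved from last
to first. Section~\ref{classification} contains the proof of
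Theorem~\ref{Class}. In Section~\ref{kronecker} we use semi-invariants of
quivers to prove Theorem~\ref{Gen} for $r\le n_1+1$, and a version of it up to
integral dependence for all $r$. Section~\ref{main} combines these two results
by means of a vanishing theorem. Theorem~\ref{Inv} is deduced in
Section~\ref{invariants}.

\section{Hankel Determinants}\label{hankel}

\begin{notn}
Let $\V=\bigoplus\O(n_j)$ on $\PP^1$ and $V=H^0(\V)$. We identify $z_{j,m}$
with the section $t^m$ of the $j$-th summand. We call $\V$ {\em balanced} if
$n_s-n_1\le1$. For $a\in\PP^1$, let $\Pi_a\subset V^*$ be the dual of the
fibre of $\V$ at $a$. These subspaces are the rulings of a rational normal
scroll. For $P\in\Sym^dV$, let $\delta_a(P)$ be the degree of $P(z+v)$ in
$v\in\Pi_a$. For example, $\delta_0(P)$ is the degree of $P$ in
$z_{1,0},\dots,z_{s,0}$.
\end{notn}

The multiplicity of $P$ along $\Pi_a$ is $d-\delta_a(P)$. If $P$ is
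multihomogeneous, this is also its multiplicity at the point $t=a$ of $C$. The
polar form of $P$ is a symmetric section of $\V^{\boxtimes d}$ on $(\PP^1)^d$.
We have $\delta_a(P)\le c$ if and only if this section vanishes whenever $c+1$
of its arguments equal $a$.

\begin{defn}
A determinant \eqref{block} is a {\em block} of size $k$ and type $I$. For
$c=(c_1,\dots,c_r)$, let
$$R(d,c,\ell)=\{P\in\Sym^dV:\ \delta_{a_i}(P)\le c_i\text{ for all }i,\quad
\delta_a(P)\le\ell\text{ for all }a\in\PP^1\}.$$
Let $R'(d,c,\ell)$ be the span of the products of at most $\ell$ blocks, of
total degree $d$, in which each index $i$ is missing from the types of at most
$c_i$ factors.
\end{defn}

\begin{lemma}\label{levelone}
If $k\ge1$ and all $c_i\ge0$, then $R(k,c,1)$ is the span of the blocks of
size $k$ and type $I=\{i:c_i=0\}$. In particular,
$R'(d,c,\ell)\subset R(d,c,\ell)$.
\end{lemma}

\begin{proof}
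The conditions say that the polar form is divisible by
$\prod_{\alpha<\beta}(u_\alpha-u_\beta)\prod_\alpha f_I(u_\alpha)$. The
quotient is an arbitrary element of $\bigwedge^kH^0(\V(1-k-|I|))$. By the
Vandermonde formula, wedge products of monomials correspond to the blocks. The
last statement holds because $\delta_a$ is additive on products.
\end{proof}

\begin{prop}\label{Main}
If $\V$ is balanced, then $R(d,c,\ell)=R'(d,c,\ell)$ for all $d,c,\ell$.
\end{prop}

This is proved in Section~\ref{main}. It implies Theorem~\ref{Gen}, because
$H^0(X,\sum d_jH_j-\sum m_iE_i)$ is the part of multidegree $(d_j)$ of
$R(d,c,d)$, where $d=\sum d_j$ and $c_i=d-m_i$.

\begin{remark}\label{sone}
Let $s=1$ and $r\ge n+3$. If $|I|<n+2-2k$, then $W=H^0(\O(n+1-k-|I|))$ has
dimension greater than $k$. Take a Lagrange basis of $W$ with nodes among the
$a_i$, $i\notin I$. Any $k$ of its elements vanish at a common node, so a
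block of type $I$ is a combination of blocks of larger types. Hence only the
blocks with $|I|=n+2-2k$ are needed. These are the generators of
\cite[Theorem 1.2]{CT}.
\end{remark}

\begin{remark}\label{twofour}
Take six points on $C\subset\PP^2\times\PP^4$, and let $I=\{1,2,3\}$,
$J=\{4,5,6\}$. The polar form
$$(u-v_1)(u-v_2)\big(f_I(v_1)f_J(v_2)+f_J(v_1)f_I(v_2)\big)$$
defines a section of $H_1+2H_2-2\sum E_i$. A product of two blocks in this
linear system needs types of total cardinality at least $6$, and a product of
three needs at least $12$. The bounds on $m_\beta$ allow only $5$ and $10$.
Blocks of size $3$ vanish on $v_1=v_2$, and our form does not. So the blocks
and the $E_i$ do not generate this Cox ring.
\end{remark}

\begin{notn}\label{numbering}
If $\V$ is balanced, list the $z_{j,m}$ as $w_0,\dots,w_N$, by increasing $m$
and then by decreasing $j$. Multiplication by $t$ sends $w_u$ to $w_{u+s}$.
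The numbers $\delta_0$ and $\delta_\infty$ are the degrees in the first $s$
and in the last $s$ variables.
\end{notn}

\begin{lemma}\label{antican}
Assume condition {\rm(d)} of Theorem~\ref{Class}. There is a product $\Phi$ of
$s+1$ blocks with $\delta_0(\Phi)=s$ whose leading monomial, for a
lexicographic order, is the product of all the variables. If $\V$ is balanced,
then also $\delta_\infty(\Phi)=s$. The divisor of $\Phi$ is anticanonical and
log canonical, both on $\prod\PP^{n_j}$ and on the projective space of lines
in $V^*$.
\end{lemma}

\begin{proof}
Let $\V$ be balanced. For $0\le q\le s$, let $k_q$ be the number of indices
$u\in[0,N]$ congruent to $q$ modulo $s+1$. Put
\begin{equation}\label{Phi}
M_q=\det(w_{q+\beta+\alpha s})_{0\le\alpha,\beta<k_q},\qquad
\Phi=M_0\cdots M_s.
\end{equation}
For the order $w_0>w_1>\cdots$, the leading monomial of $M_q$ is its diagonal
$w_qw_{q+s+1}\cdots$. The block $M_s$ avoids the first $s$ variables. The
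block $M_*$ whose diagonal ends with $w_{N-s}$ avoids the last $s$ variables.
This gives the leading monomial and the values of $\delta_0$ and
$\delta_\infty$.

If $n_s=n_1+2>n_{s-1}$, first construct $\Phi$ for
$(n_1,\dots,n_{s-1},n_s-1)$. Let $k$ be the size of $M_*$. Each column of
$M_*$ can be continued by one entry, so $k<n_s$. Continue the columns and add
the column $(z_{s,n_s-k},\dots,z_{s,n_s})$. In the resulting block the new
variable $z_{s,n_s}$ has coefficient $M_*$, and no new entry is a $z_{j,0}$.
Use this block in place of $M_*$, and make $z_{s,n_s}$ the largest variable.

A diagonal one-parameter subgroup degenerates $\operatorname{div}\Phi$ to the
toric boundary. So it is log canonical, by semicontinuity of the log canonical
threshold.
\end{proof}

\section{Proof of Theorem~\ref{Class}}\label{classification}

Assume (d), and let $r\ge1$ (for $r=0$ the variety $X$ is Fano). The
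polynomial $\Phi$ has degree $n+s$. So it has multiplicity at least $n-1$
along $C$, and multiplicity $n$ at $t=0$. The group $\operatorname{SL}_2$ acts
on $\prod\PP^{n_j}$ with $C$ as an orbit. Let $\Delta_i$ be a translate of
$\operatorname{div}\Phi$ with multiplicity $n$ at $p_i$, and put
$\Delta=\frac{1-\eps}r\sum\Delta_i$. For small rational $\eps>0$, the divisor
$\Delta$ is klt and has multiplicity at least $(1-\eps)(n-1+1/r)>n-1$ at every
$p_i$. Hence its crepant pull-back $\Delta_X$ is effective and klt, and
$-(K_X+\Delta_X)$ is nef and big. By Kodaira's lemma, (a) follows. Smooth log
Fano varieties have finitely generated Cox rings
\cite[Corollary 1.3.2]{BCHM}, so (a) implies (b). Clearly (b) implies (c).

It remains to show that (c) implies (d). We reduce this to one surface.

\begin{lemma}\label{surface}
Let $\Bbbk\supset\CC$ be an algebraically closed field. Let
$b_1,b_2\in\Bbbk\setminus\CC$ be distinct, and let $q_1,q_2\in\Bbbk^*$ be such
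that $q_1/q_2$ is transcendental over $\CC(b_1,b_2)$. Compactify the total
space of $\O_{\PP^1}(-3)$, with fibre coordinate $\sigma$, to a Hirzebruch
surface. Blow up the points $(t,\sigma)=(b_1,q_1)$, $(b_2,q_2)$ and
$(a_i,\infty)$, $1\le i\le9$. Let $U$ be the complement of the proper
transforms of $\sigma=0$, $t=b_1$, $\sigma=\infty$ and $t=b_2$. Then $\Eff(U)$
is not finitely generated.
\end{lemma}

\begin{proof}
The four curves form an anticanonical cycle with self-intersections
$-3,-1,-6,-1$. Contract the two fibres and then $\sigma=0$. We obtain a smooth
rational surface of Picard number $10$, in which $U$ is the complement of an
irreducible anticanonical curve $B$ with $B^2=0$. Thus $\Pic(U)$ has rank $9$
and carries the degree $D\mapsto D\cdot B$.

Suppose that $U$ contains a complete curve. It misses $\sigma=0$, so it has an
equation $1+A_1(t)\sigma+\dots+A_m(t)\sigma^m=0$ with $m\ge1$ and
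$A_k\in H^0(\O(3k))$. The coefficient $A_m$ vanishes only at points $a_i$. For
$t=b_k$ the left side must be $(1-\sigma/q_k)^m$. Therefore
$(q_2/q_1)^m=A_m(b_1)/A_m(b_2)\in\CC(b_1,b_2)$, a contradiction. So every
nonzero element of $\Eff(U)$ has positive degree.

If $D\cdot B=1$, then $\chi(D+kB)=\chi(D)+k$, and $h^2(D+kB)=0$ because $B$ is
nef. Hence every class of degree $1$ on $U$ is effective. The exceptional
curve over $(a_1,\infty)$ has degree $1$, so there are infinitely many such
classes. All of them are indecomposable.
\end{proof}

Finite generation of $\Eff$ for smooth varieties is not affected by subsets of
codimension $2$, and it passes to open subsets. It also passes to the
geometric generic fibre of a dominant rational map, provided that this fibre
is irreducible and its Picard group is generated by restricted classes.
Indeed, restriction is then surjective on $\Eff$: use flat base change and
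take closures of divisors.

Suppose that (d) fails, $r\ge n_s+6$, and $\Eff(X)$ is finitely generated.
Then so are its faces. The face $d_j=0$ corresponds to omitting the $j$-th
factor. If $n_1\ge2$, the face $m_r=\sum d_j$ corresponds to replacing $\V$ by
$\V(-a_r)$ and omitting $p_r$. We may also forget points. So we may assume
that we are in one of two cases:
$$1)\ (n_j)=(1,m),\ m\ge4,\ r=m+5;\qquad 2)\ (n_j)=(1,3,3),\ r=9.$$

For a vector bundle $\M$ on $\PP^1$ and $\xi\in H^1(\M)$, let $T$ be the
corresponding $\M$-torsor and $T^+$ the induced torsor under $\M(\sum a_i)$.
The map $T\to T^+$ contracts the fibres over the $a_i$ to points. Let
$T^\sharp$ be the blow-up of $T^+$ at these points. Up to codimension $2$, it
is the union of $T$ and the $r$ special fibres of $T^+$.

Let $t$ be the coordinate on the first factor $\PP^1$. Consider the map
$X\dashrightarrow\prod_{j\ge2}\PP^{n_j-1}$ given by the vectors
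$u_j=(z_{j,k+1}-tz_{j,k})_k$. They come from the exact sequences
$$0\to\O(-n_j-1)\to\O(-1)^{n_j+1}\to\O^{n_j}\to0,$$
whose connecting maps $\CC^{n_j}\to H^1(\O(-n_j-1))$ are isomorphisms. So,
outside the $E_i$, the geometric generic fibre is the torsor $T$ for
$\M=\bigoplus_{j\ge2}\O(-n_j-1)$ and a generic class $\xi=(\xi_j)$.

In the chart $z_{j,0}=1$, the function $t-a_i$ and the entries of the $u_j$
are coordinates at $p_i$. On the fibre we have $u_j=\xi_j/\tau_j$, where the
$\tau_j$ are affine fibre coordinates on $T$. Thus $E_i$ cuts the fibre in an
irreducible divisor with coordinates $(t-a_i)\tau_j$. This is the fibre of
$T^+$ over $a_i$. So the geometric generic fibre agrees with $T^\sharp$ in
codimension $1$. Its Picard group is generated by $H_1$ and the $E_i$, and
hence $\Eff(T^\sharp)$ is finitely generated.

For $b\in\PP^1$, let $\nu(b)$ span the kernel of
$H^1(\O(-k))\to H^1(\O(-k)(b))$. These classes trace a rational normal curve.

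{\em Case 1.} Deleting the fibre of $T$ over $a_r$ replaces $\M$ by $\M(a_r)$
and $r$ by $r-1$, and the new class is again generic. So we may assume that
$\M=\O(-5)$ and $r=9$. A generic point of $\PP^3$ is a generic point of a
generic chord $\langle\nu(b_1),\nu(b_2)\rangle$ of the twisted cubic. Hence
$T$ is the torsor of local sections $\sigma$ of $\O(-3)$ with
$\sigma(b_k)=q_k$, where $b_1,b_2,q_1/q_2$ are algebraically independent. It
is obtained from the total space of $\O(-3)$ by blowing up the points
$(b_k,q_k)$ and deleting the proper transforms of the two fibres. Therefore
$T^\sharp\setminus\{\sigma=0\}$ agrees with $U$ in codimension $1$. This
contradicts Lemma~\ref{surface}.

{\em Case 2.} Here $\M=\O(-4)^2$. The line $\langle\xi_2,\xi_3\rangle$ meets
the conic traced by $\nu$ in two generic points $\nu(b_1),\nu(b_2)$. After an
automorphism of $\M$, the torsor $T$ consists of pairs of local sections
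$\sigma_1,\sigma_2$ of $\O(-3)$ with $\sigma_k(b_k)=1$. On the open subset
$\sigma_1\sigma_2\ne0$ of $T^\sharp$, consider the function
$\gamma=\sigma_2/\sigma_1$. Over $b_k$ we have coordinates
$t,\gamma,(\sigma_k-1)/(t-b_k)$. Along the fibre of $T^+$ over $a_i$ we have
coordinates $t,\gamma,(t-a_i)\sigma_1$. So $(t,\sigma_1)$ identifies the
geometric generic fibre of $\gamma$, in codimension $1$, with $U$ for $q_1=1$
and $q_2=1/\gamma$. The group $\Pic(U)$ is generated by the fibre class and
the nine exceptional curves over the points $(a_i,\infty)$, which are
restricted classes. This again contradicts Lemma~\ref{surface}. \qed

\section{Kronecker Modules and Semi-invariants}\label{kronecker}

In this section $\V$ is balanced and $r\ge1$. We prove the following.

\begin{prop}\label{integral}
Let $P\in R(d,c,\ell)$, where $0\le c_i\le\ell$.
\begin{itemize}
\item[(a)] If $n_1\ge r-1$, then $P\in R'(d,c,\ell)$.
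\item[(b)] In general, there are $M\ge1$ and $P_k\in R'(kd,kc,k\ell)$ such
that
$$\delta_a(P^M+P_1P^{M-1}+\dots+P_M)<M\ell\quad\text{for all }a\in\PP^1.$$
\end{itemize}
\end{prop}

We recall some standard facts. A sheaf $\G$ on $\PP^1$ with $H^1(\G(-1))=0$
defines a Kronecker module $\Gamma\G=(H^0(\G(-1))\rightrightarrows H^0(\G))$.
The functor $\Gamma$ preserves $\Hom$, $\Ext^1$ and the Euler form $\chi$. One
recovers $\G$ from $U=\Gamma\G$ as the cokernel of
$U_0\otimes\O(-1)\to U_1\otimes\O$. On dimension vectors,
$\chi(u,u')=u_0u_0'+u_1u_1'-2u_0u_1'$. An indecomposable module is
$\Gamma\O(k)$ with $k\ge0$, or comes from a torsion sheaf, or is preinjective.
The dimension vectors are $(k,k+1)$, $(k,k)$ and $(k+1,k)$, respectively. A
preinjective module has no nonzero map to any $\Gamma\G$.

\begin{notn}
Fix $e\ge r$, and put
$$\L=\O(e),\qquad\F=\V(e+2-r),\qquad\N=\F\oplus\bigoplus_i\O_{a_i}.$$
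By Serre duality, $\Ext^1(\F,\L(-\sum a_i))=V^*$. Fix vector spaces $U_0,U_1$
with bases, of the same dimensions as the two parts of $\Gamma(\L\oplus\F)$.
Let $\bA$ be the affine space whose points consist of a module structure
$U=(U_0\rightrightarrows U_1)$ and linear maps $U_\nu\to(\Gamma\N)_\nu$,
$\nu=0,1$. Let $Y\subset\bA$ be the subscheme where these maps form a morphism
$$(\varphi,\lambda_1,\dots,\lambda_r):U\to\Gamma\N.$$
The group $\mathbf G=\GL(U_0)\times\GL(U_1)\times\bG_m^r$ acts on $\bA$ and
$Y$, with the torus scaling the $\lambda_i$. Define open subsets
$Y\supset\Yvb\supset\Ygs\supset Y^0$ as follows. On $\Yvb$ we have
$U=\Gamma\E$ for a vector bundle $\E$. On $\Ygs$, the map $\varphi:\E\to\F$ is
generically surjective. On $Y^0$ it is surjective, and every $\lambda_i$ is
nonzero on $\ker\varphi\cong\L$. Let $\Theta\subset\Ygs$ be the locus where
$\operatorname{coker}\varphi$ has length $1$.
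\end{notn}

Counting equations, every component of $Y$ has at least the expected dimension
$$\dim\GL(U_0)+\dim\GL(U_1)-\chi(U,U)+\chi(U,\Gamma\N).$$
We measure codimension from this number. The differential of the equations is
surjective when $\Ext^1(U,U)\to\Ext^1(U,\Gamma\N)$ is. Since $\Ext^2$ vanishes
on $\PP^1$, this holds if
\begin{equation}\label{smooth}
U=\Gamma\G\quad\text{and}\quad\Ext^1(\G,\operatorname{coker}(\G\to\N))=0.
\end{equation}
In particular, $\Ygs$ is smooth of the expected dimension.

\begin{lemma}\label{dimension}
{\rm(i)} The locus in $\Yvb$ where $\varphi$ has rank $s-j$ and $\ker\varphi$
has a line subbundle of degree $e+m$ has codimension at least $j^2+m(j+1)$.

{\rm(ii)} $\Ygs$ is irreducible, and $\Theta$ is irreducible of codimension
$1$.

{\rm(iii)} If $n_1\ge r-1$, then $Y$ is normal and irreducible, and
$\Yvb\setminus\Ygs$ has codimension at least $3$.
\end{lemma}

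\begin{proof}
We count dimensions of stacks. Sheaves or modules of class $\alpha$ contribute
$-\chi(\alpha,\alpha)$. Extensions with quotient $A$ and subobject $B$
contribute $-\chi(A,B)$.

Let $\K,\F',\Q$ be the kernel, image and cokernel of a map $\varphi:\E\to\F$,
where $\E$ is a bundle of any rank. Since $\F$ is balanced, the degree of a
summand of $\F'$ exceeds that of a line bundle summand of $\Q$ by at most $1$.
So $\Ext^1(\F',\Q)=0$, and the Quot scheme has dimension $\chi(\F',\Q)$ at
$\F'$. Thus the pairs $(\E,\varphi)$ with given classes of $\K$ and $\Q$ have
dimension at most
\begin{equation}\label{pairs}
\chi(\F',\Q)-\chi(\K,\K)-\chi(\F',\K)=\chi(\E,\F)-\chi(\E,\E)-\chi(\K,\Q).
\end{equation}
Adding the datum of a line subbundle $\L'\subset\K$ adds $\chi(\L',\K/\L')$.
In case (i), the class of $\Q$ is that of $\K/\L'$ plus $m$ points. So the
codimension is at least $\chi(\K,\Q)-\chi(\L',\K/\L')=j^2+m(j+1)$.

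For $j=0$ and $m=0,1$ the count is exact. These two strata are irreducible,
because the Quot scheme is a point or $\PP(\F)$. This proves (ii).

Now let $n_1\ge r-1$. Then all summands of $\F$ have degree greater than $e$,
so $\deg\Q\ge j(e+1)$, where $j$ is the rank of $\Q$. On $\Yvb\setminus\Ygs$
we have $j\ge1$ and $\deg\K>(j+1)e$. So (i) applies with $m\ge1$ and gives
codimension at least $3$.

Outside $\Yvb$, write $U=\Gamma\E\oplus U'$, where $U'\ne0$ is the sum of
$\Gamma\T$ for a torsion sheaf $\T$ and of $b$ indecomposable preinjectives.
Let $(a+b,a)$ be the dimension vector of $U'$. The map $\varphi$ kills $U'$.
The map $\lambda_i$ depends on $s+1+b+\tau_i$ parameters, where $\tau_i$ is
the dimension of the fibre of $\T$ at $a_i$. Prescribing $\tau_i$ imposes
$\tau_i^2\ge\tau_i$ conditions on $\T$. By \eqref{pairs}, the codimension is
at least
$$\chi(U',\Gamma\F)-\chi(U',\Gamma\E)-rb+\chi(\K,\Q)
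=a+b(e+2+b-r)+\chi(\K,\Q).$$
The class $[\K]-[\Q]$ has rank $1+b$ and degree at most $e$, so
$\chi(\K,\Q)>0$ if $\Q\ne0$. Hence the codimension is positive, and it is at
least $2$ unless $(a,b)=(1,0)$ and $\Q=0$. In that case \eqref{smooth} holds,
unless $\T=\O_{a_i}$ and $\lambda_i$ kills $\T$, which is one more condition.
So $Y$ is a complete intersection, smooth in codimension $1$, and $\Ygs$ is
dense in it. This proves (iii).
\end{proof}

Take a point of $Y^0$ and choose an isomorphism $\iota:\L\to\ker\varphi$. Put
$x_i=\lambda_i\circ\iota\in\CC^*$. The kernel of $(\lambda_1,\dots,\lambda_r)$
is an extension of $\F$ by $\L(-\sum a_i)$; let $z\in V^*$ be its class. Let
$D_\nu$ be the determinant of the given basis of $U_\nu$ with respect to fixed
bases of $(\Gamma\L)_\nu$ and $(\Gamma\F)_\nu$. For $P\in\Sym^dV$ and integers
$c_i,\ell$, put
$$\widehat P=P(z)\,x_1^{c_1}\cdots x_r^{c_r}\,D_0^{u+\ell}D_1^{-u},\qquad
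u=\ell e+d-\sum c_i.$$
Scaling $\iota$ acts on $z,x_i,D_0,D_1$ with weights $-1,1,-e,-e-1$. So
$\widehat P$ is a function on $Y^0$. It is a semi-invariant for the character
$\det_0^{-u-\ell}\det_1^u\prod t_i^{c_i}$ of $\mathbf G$, which we call the
{\em weight} $(d,c,\ell)$. The pair $(z,x)$ determines
$(\E,\varphi,\lambda,\iota)$ up to isomorphism, and there is a universal
extension over $V^*$. Hence every semi-invariant of this weight on $Y^0$ has
the form $\widehat P$.

\begin{lemma}\label{dictionary}
$\widehat P$ is regular on $\Ygs$ if and only if $P\in R(d,c,\ell)$. It then
vanishes on $\Theta$ if and only if $\delta_a(P)<\ell$ for all $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{dimension}, we only have to examine the divisors $x_i=0$ and
$\Theta$. Identify the dual of the fibre $\F_a$ with $\Pi_a$. Fix
$(\E,\varphi,\iota)$ and a splitting of the fibre $\E_{a_i}$, and write
$\lambda_i=(x_i,v)$ with $v\in\Pi_{a_i}$. Then $z=z_0+v/x_i$, where $z_0$ does
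not depend on $\lambda_i$. So $\widehat P$ is regular along $x_i=0$ exactly
when $\delta_{a_i}(P)\le c_i$.

Next take a point of $Y^0$, a general $a\in\PP^1$ and $0\ne v\in\Pi_a$. Let
$\E^+$ be the push-out of $\E$ along $\L\to\L(a)$. Its fibre at $a$ is
$\L(a)_a\oplus\F_a$. Let $\E_\eps\subset\E^+$ be the subsheaf of sections
whose value $(l,f)$ at $a$ satisfies $\eps l=v(f)$. It inherits $\varphi$ and
$\lambda$. For $\eps\ne0$ we get a point of $Y^0$ with invariants
$(z+v/\eps,x)$. For $\eps=0$ we get an extension of $\ker(v:\F\to\O_a)$ by
$\L(a)$. A general point of $\Theta$ arises in this way, because the induced
map on $\Ext^1$ is surjective.

A basis of $(\Gamma\E_\eps)_\nu$ valid for all $\eps$ consists of a basis of
$(\Gamma\L)_\nu$, lifts of a basis of $\ker v\subset(\Gamma\F)_\nu$, and
$\eps f+l$. Here $f\in(\Gamma\E)_\nu$ has $v(f)=1$, and
$l\in(\Gamma\L(a))_\nu$ has value $1$ at $a$. So $D_0$ and $D_1$ are constant
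multiples of $\eps$, and $\widehat P$ is a nonzero constant multiple of
$\eps^\ell P(z+v/\eps)$. Since $\delta_a(P)$ is maximal for general $a$, the
lemma follows.
\end{proof}

\begin{lemma}\label{DWlemma}
If $\widehat P$ is the restriction of a polynomial semi-invariant on $\bA$,
then $P\in R'(d,c,\ell)$.
\end{lemma}

\begin{proof}
View $\bA$ as a space of representations $W$ of a quiver with vertices
$0,1,\omega$, where $\dim W_\omega=1$. There are two arrows $0\to1$, and an
arrow $\nu\to\omega$ for each coordinate on each summand of $(\Gamma\N)_\nu$.
This quiver has no oriented cycles. By \cite[Theorem 1]{DW}, its
semi-invariants are spanned by the determinants of the maps
$$\bigoplus_\nu\Hom(T_\nu,W_\nu)\to
\bigoplus_{\alpha:\nu\to\nu'}\Hom(T_\nu,W_{\nu'}),\qquad
h\mapsto(W_\alpha h_\nu-h_{\nu'}T_\alpha),$$
where $T$ runs over the representations for which the matrix is square.

Choose bases adapted to a decomposition of $T_0\rightrightarrows T_1$ into
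indecomposables $T'$. The columns indexed by $\Hom(T_\omega,W_\omega)$ are
constant. Expand along them. The remaining matrices are block diagonal, with
one diagonal part for each $T'$. So their determinants are zero, or products
of $\mathbf G$-semi-invariants indexed by the $T'$. The factor for $T'$ has
weight $(d',c',\ell')$ with $\ell'=\dim T'_1-\dim T'_0\le1$.

By Lemma~\ref{dictionary}, such a factor restricts to $\widehat{P'}$ with
$P'\in R(d',c',\ell')$. If $P'\ne0$, then $c'_i\ge0$ and $\ell'\ge0$. If
$\ell'=0$, then $P'$ is constant. Now apply Lemma~\ref{levelone} to the
factors with $\ell'=1$.
\end{proof}

\begin{lemma}\label{hull}
Let $W\subset Y$ be an irreducible closed $\mathbf G$-stable subvariety that
meets $\Yvb$. Let $\Psi$ be a rational semi-invariant on $W$ of weight
$(d,c,\ell)$, where $d\ge0$ and $0\le c_i\le\ell$. If $\Psi$ is regular on
$W\cap\Yvb$ outside a subset of dimension at most $\dim W-2$, then $\Psi$ is
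integral over $\CC[W]$.
\end{lemma}

\begin{proof}
Let $A\supset\CC[W]$ be a discrete valuation ring of $\CC(W)$, with
uniformizer $\pi$, and let $y\in W(A)$ be the tautological point. We must show
that $\Psi(y)\in A$. Let $\G$ be the cokernel of the injective map
$U_0\otimes\O(-1)\to U_1\otimes\O$ on $\PP^1_A$. Then
$H^0(\G(\nu-1))=U_\nu\otimes A$ and $H^1(\G(\nu-1))=0$ for $\nu=0,1$.

The double dual $\E$ of $\G$ is locally free, because $\PP^1_A$ is a regular
surface. The kernel $\T$ of $\G\to\E$ is killed by a power of $\pi$, so
$H^0(\T(\nu-1))=0$. Let $h_\nu$ be the length of $H^1(\T(\nu-1))$. Then
$h_0\ge h_1\ge0$. The cokernel of $\G\to\E$ has finite length $q$; let $q_i$
be its length at $a_i$. The long exact sequences show that $H^1(\E(-1))=0$,
and that $U_\nu\otimes A$ has colength $h_\nu+q$ in $H^0(\E(\nu-1))$.

The maps $\varphi$ and $\pi^{q_i}\lambda_i$ extend to $\E$. They define a
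point $y'\in\Yvb(A)$ that is a $\mathbf G$-translate of $y$ over $\CC(W)$. So
$y'\in W(A)$. Since $\Psi$ is regular on the normalization of $W\cap\Yvb$, we
have $\Psi(y')\in A$. By semi-invariance, $\Psi(y)$ is $\Psi(y')$ times an
element of valuation
$$(u+\ell)(h_0-h_1)+\ell(h_1+q)-\sum c_iq_i.$$
This is nonnegative, because $c_i\le\ell$ and $u\ge\ell(e-r)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{integral}]
By Lemma~\ref{dictionary}, $\widehat P$ is regular on $\Ygs$. In case (a),
Lemmas~\ref{dimension}(iii) and~\ref{hull} show that $\widehat P\in\CC[Y]$.
Since $\mathbf G$ is reductive, $\widehat P$ extends to a semi-invariant on
$\bA$, and Lemma~\ref{DWlemma} applies.

For (b), let $W$ be the closure of $\Theta$. The condition
$\Hom(\O(e+1),\ker\varphi)\ne0$ is closed and holds on $\Theta$, so it holds
on $W\cap\Yvb$. Therefore Lemma~\ref{dimension}(i) applies to
$(W\cap\Yvb)\setminus\Ygs$ with $j,m\ge1$. This set has codimension at least
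$3$, that is, dimension at most $\dim W-2$. By Lemma~\ref{hull},
$\widehat P|_W$ satisfies a monic equation with coefficients in $\CC[\bA]$. By
reductivity we may take the $k$-th coefficient to be a semi-invariant of
weight $(kd,kc,k\ell)$. Lemmas~\ref{DWlemma} and~\ref{dictionary} now give
(b).
\end{proof}

\section{Proof of Theorem~\ref{Gen}}\label{main}

We have to prove Proposition~\ref{Main}. We may assume that $0\le c_i\le\ell$.
We may also assume that $r\ge1$, by adding a point with $c_i=\ell$.

\begin{lemma}\label{step}
Let $\ell\ge1$, $P\in R(d,c,\ell)$ and $b\in\CC\setminus\{a_1,\dots,a_r\}$.
Then there is $P'\in R'(d,c,\ell)$ with $\delta_b(P-P')<\ell$.
\end{lemma}

Assume this for the moment. Replace $P$ by $P-P'$, add the point $a_{r+1}=b$
with $c_{r+1}=\ell-1$, and repeat. Everything that we subtract lies in the
original space $R'(d,c,\ell)$. After $\ell n_s+1$ steps, $\delta_b(P)<\ell$
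for $\ell n_s+1$ points $b$. This inequality is the vanishing at $b$ of a
fixed section of $\Sym^\ell\V\otimes\Sym^{d-\ell}V$, so it then holds for all
$b$. Thus $P\in R(d,c,\ell-1)$. For $\ell=0$ the polynomial $P$ is constant,
so Proposition~\ref{Main} follows by induction on $\ell$.

We now prove Lemma~\ref{step}. The idea is to realize the leading form of $P$
at $b$ as a leading form for a larger bundle, to which
Proposition~\ref{integral}(a) applies. Translating $t$, which preserves $R'$
by Lemma~\ref{levelone}, we may assume that $b=0$.

\begin{notn}
Use Notation~\ref{numbering}. Let $\rho_\ell(P)$ be the part of $P$ of degree
$\ell$ in $w_0,\dots,w_{s-1}$. We need $P'\in R'(d,c,\ell)$ with
$\rho_\ell(P')=\rho_\ell(P)$, so we may assume that $\rho_\ell(P)\ne0$.

Let $\kappa=K(s+1)$. Add variables $w_u$, $-\kappa\le u<0$, with
$tw_u=w_{u+s}$. Then $w_{-\kappa},\dots,w_N$ is the standard basis of sections
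of a balanced bundle $\tilde\V$, obtained from $\V$ by allowing poles at $0$.
Choose $K\ge1$ so that all summands of $\tilde\V$ have degree at least $r+2$.
Write $\tilde R$ for the spaces $R$ of $\tilde\V$. Put
$$D=N+\kappa,\qquad\Lambda=D+2,\qquad
\mu=w_{-\kappa}w_{-\kappa+s+1}\cdots w_{-s-1}.$$
Give $w_u$ the {\em height} $\omega_u$, equal to $\Lambda^{-u}$ for $u<0$, to
$1$ for $0\le u<s$, and to $0$ for $u\ge s$. The height of a polynomial is the
corresponding weighted degree. Let $h$ be the height of $\mu w_0$.
\end{notn}

\begin{claim}\label{top}
Every element of $\tilde R(d+K\ell,c,\ell)$ has height at most $\ell h$. The
parts of height $\ell h$ of these elements are exactly the polynomials
$\mu^\ell\rho_\ell(P')$ with $P'\in R'(d,c,\ell)$.
\end{claim}

\begin{proof}
Blocks have degree less than $\Lambda$. So the heights of their monomials are
compared lexicographically: first by the exponents of
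$w_{-\kappa},\dots,w_{-1}$, and then by the degree in $w_0,\dots,w_{s-1}$.

Up to a scalar, a block for $\tilde\V$ is $\det(w^I_{u_\beta+\alpha s})$,
where $u_1<\dots<u_k$ and $w^I_u=f_I(t)w_u/f_I(0)$. Note that $w_u^I$ is $w_u$
plus variables of higher index. The variable $w_{-\kappa}$ occurs only if
$u_1=-\kappa$, and then only in the corner entry. Its coefficient is the block
with indices $u_2+s,\dots,u_k+s$, all of which are at least $-\kappa+s+1$.

Repeat this $K$ times. We find that the block has height at most $h$. Its part
of height $h$ is $0$ or $\mu\rho_1(B)$, where $B$ is a block for $\V$ of the
same type. Every $B$ occurs: lower its indices by $Ks$ and prefix the indices
$-\kappa,\dots,-\kappa+K-1$. The claim now follows from
Proposition~\ref{integral}(a) for $\tilde\V$.
\end{proof}

Put $\tilde d=d+K\ell$ and $Q=\mu^\ell\rho_\ell(P)$. By
Proposition~\ref{integral}(b) and Claim~\ref{top}, there are
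$\tilde P_k\in\tilde R(k\tilde d,kc,k\ell)$ whose parts $Q_k$ of height
$k\ell h$ satisfy
\begin{equation}\label{monic}
Q^M+Q_1Q^{M-1}+\dots+Q_M=0.
\end{equation}
By Claim~\ref{top} again, it suffices to find
$\tilde P\in\tilde R(\tilde d,c,\ell)$ whose part of height $\ell h$ is $Q$.

We work on $\PP^D$ with coordinates $w_{-\kappa},\dots,w_N$. Let $Z_0$ be the
exceptional divisor of the blow-up of the scroll of $\tilde\V$. For
$1\le i\le r$, let $Z_i$ be that of the ruling over $a_i$. Let $Z$ be that of
the weighted blow-up of $[1:0:\dots:0]$ with weights
$\omega'_u=\Lambda^\kappa-\omega_u$, $u>-\kappa$. For a form $F$,
$$\ord_ZF=\Lambda^\kappa\deg F-\operatorname{height}F.$$

\begin{claim}\label{boundary}
There is an effective $\QQ$-divisor $\Delta$ on $\PP^D$ of degree less than
$D+1$ with the following log discrepancies: zero for $Z$, positive for every
other divisor over $\PP^D$, and at most $1$ for $Z_0,\dots,Z_r$.
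\end{claim}

\begin{proof}
Let $\Phi$ and $\tilde\Phi$ be the polynomials \eqref{Phi} for $\V$ and
$\tilde\V$. Expanding as in Claim~\ref{top}, we see that the part of
$\tilde\Phi$ of largest height is $w_{-\kappa}\cdots w_{-1}\rho_s(\Phi)$. Its
height is $\sum\omega_u$, so $\ord_Z\tilde\Phi=\sum\omega'_u$.

Let $\Delta_i$ be the translate of $\operatorname{div}\tilde\Phi$ by the
unipotent element of $\operatorname{SL}_2$ that fixes $0$ and sends $\infty$
to $a_i$. This element adds to each $w_u$ variables of higher index, so it
preserves heights. Thus $\Delta_i$ is log canonical, and $Z$ has log
discrepancy $0$ for it. The scroll has codimension $D-s$, and a ruling has
codimension $D-s+1$. By Lemma~\ref{antican}, $\Delta_i$ has multiplicity at
least $D-s$ along the scroll, and $D-s+1$ along the ruling over $a_i$. So its
log discrepancy is $0$ for $Z_0$ and $Z_i$, and at most $1$ for the other
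$Z_{i'}$.

Let $m$ be a large common multiple of the $\omega'_u$. Let $F$ be a general
form of degree $m/\min\omega'_u$ with $\ord_ZF\ge m$. In affine coordinates,
this linear system contains $w_u^{m/\omega_u'}$ and $w_u^{\deg F}$ for all
$u>-\kappa$. So its moving part is free on the weighted blow-up. That blow-up
is a simplicial toric variety, and forms a purely log terminal pair with $Z$.
By Bertini's theorem, $\Delta_0=\frac1m(\sum\omega'_u)\operatorname{div}F$ has
log discrepancy $0$ for $Z$ and positive log discrepancy for all other
divisors. Moreover,
$$\deg\Delta_0=\frac{\sum\omega_u'}{\min\omega_u'}
\le\frac{D\Lambda}{\Lambda-1}<D+1.$$
Take $\Delta=\eps\Delta_0+\frac{1-\eps}r(\Delta_1+\dots+\Delta_r)$ with
$\eps>0$ small and rational.
\end{proof}

Let $\mathfrak d$ be the linear system spanned by the forms
$\tilde P_k^{M!/k}$. Let $\pi:W\to\PP^D$ be a log resolution of $\Delta$ and
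$\mathfrak d$ on which $Z,Z_0,\dots,Z_r$ appear. Let $M!\,F$ be the fixed part
of $\pi^*\mathfrak d$, let $H$ be the pull-back of a hyperplane, and write
$$K_W+Z+B=\pi^*(K_{\PP^D}+\Delta),\qquad L=\tilde dH-\lfloor F+B\rfloor.$$
By Claim~\ref{boundary}, all coefficients of $B$ are less than $1$. They are
nonnegative along $Z_0,\dots,Z_r$ and along nonexceptional divisors. We have
$$L-Z-K_W\sim_\QQ\{F+B\}+(\tilde dH-F)+(D+1-\deg\Delta)H.$$
The first term has simple normal crossings support and coefficients in
$[0,1)$. The sum of the other two is nef and big. By the Kawamata--Viehweg
theorem, $H^1(W,L-Z)=0$. Hence $H^0(W,L)\to H^0(Z,L|_Z)$ is surjective.

Let $o=\ord_ZQ$. We have $\ord_Z\tilde P_k\ge ko$, with equality for some $k$
by \eqref{monic}. So $F=oZ+F'$, where $F'$ does not contain $Z$. The form $Q$
restricts to a nonzero section $q$ of $(\tilde dH-oZ)|_Z$. The forms $Q_k$ and
$\tilde P_k$ restrict to the same section of $k(\tilde dH-oZ)|_Z$, which
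vanishes along $kF'|_Z$. Therefore \eqref{monic} gives
$\operatorname{div}q\ge F'|_Z$. Since $\operatorname{div}q$ is integral and
the coefficients of $B|_Z$ are less than $1$, we get
$\operatorname{div}q\ge\lfloor F'+B\rfloor|_Z$.

So $q$ is a section of $L|_Z$, and it lifts to a section of $L$. The lift is a
form $\tilde P$ of degree $\tilde d$ with
$$\ord_{Z_0}\tilde P\ge\tilde d-\ell,\qquad
\ord_{Z_i}\tilde P\ge\tilde d-c_i\quad(i\ge1),\qquad\ord_Z(\tilde P-Q)>o.$$
Thus $\tilde P\in\tilde R(\tilde d,c,\ell)$, and its part of height $\ell h$
is $Q$. This proves Lemma~\ref{step}, Proposition~\ref{Main} and
Theorem~\ref{Gen}. \qed

\section{Proof of Theorem~\ref{Inv}}\label{invariants}

Put $n_j=r-1-g_j$, $f=\prod_{i=1}^r(t-a_i)$ and $\eta_{ij}=y_{ij}/x_i$. We use
the identities
\begin{equation}\label{lagrange}
\sum_{i\in J}\frac{a_i^\alpha}{f_J'(a_i)}=
\begin{cases}0,&0\le\alpha<|J|-1,\\ 1,&\alpha=|J|-1.\end{cases}
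\end{equation}
The group $G$ acts on the $\eta_{ij}$ by translations. So, after inverting the
$x_i$, the invariants form a polynomial ring over $\CC[x_i^{\pm1}]$ in the
variables
$$z_{j,m}=\sum_{i=1}^r\frac{a_i^m\eta_{ij}}{f'(a_i)},\qquad0\le m\le n_j.$$
The ring $S^G$ is graded by the degrees $c_i$ in $(x_i,y_{i1},\dots,y_{is})$.
An expression $P(z)\prod x_i^{c_i}$ lies in $S$ if and only if
$\delta_{a_i}(P)\le c_i$ for all $i$. By Proposition~\ref{Main}, $S^G$ is
generated by the $x_i$ and the products $B\prod_{i\in J}x_i$, where $B$ is a
block and $J$ is the complement of its type $I$.

The entries of $B$ are
$\sum_{i\in J}a_i^{\alpha+m_\beta}\eta_{ij_\beta}/f_J'(a_i)$. With $p=|J|-k$,
the bound on $m_\beta$ in Theorem~\ref{Gen} becomes
$m_\beta\le p-g_{j_\beta}$. Divide the $i$-th column of the matrix
\eqref{rows} by $x_i$, and multiply on the right by the invertible matrix
$(a_i^\alpha/f'_J(a_i))_{i\in J,\ 0\le\alpha<|J|}$. By \eqref{lagrange}, the
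first $p$ rows of the product vanish in the first $k$ columns, and they form
an invertible constant matrix in the other $p$ columns. In the first $k$
columns, the last $k$ rows form the transposed matrix of $B$. Hence the
determinant of \eqref{rows} is a nonzero constant multiple of
$B\prod_{i\in J}x_i$. \qed

\end{document}
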